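\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem, url}
\usepackage{microtype}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Toggle tetrahedra and normalized dilatations]{Toggle tetrahedra and the smallest normalized dilatations of fully-punctured pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the normalized dilatation of a fully-punctured pseudo-Anosov map is at least $\mu^K$, where $\mu$ is the golden ratio and $K$ is the number of toggle tetrahedra in its veering triangulation. From this we obtain a short proof of Tsang's theorem that the set of these normalized dilatations consists of six isolated points and a dense subset of $[\mu^4,\infty)$, including the list of maps with normalized dilatation at most $\mu^4$. The proof is by hand. It uses neither the census of veering triangulations nor the theorem of Hironaka and Tsang on maps with several puncture orbits.
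\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $f:S\to S$ be an orientation-preserving pseudo-Anosov map of a connected surface of finite type, with dilatation $\lambda$. Its \textit{normalized dilatation} is $\lambda^{|\chi(S)|}$. The map is \textit{fully-punctured} if $S$ has punctures and the invariant foliations have no singularities away from them. Any pseudo-Anosov map can be made fully-punctured without changing $\lambda$, so the set $\mathcal D$ of normalized dilatations of fully-punctured maps is a natural starting point for the minimum dilatation problem.

Tsang determined the bottom of this set. Write $\mu=\frac{1+\sqrt5}{2}$, and let $\lambda_L$ (Lehmer's number) and $|LT_{1,2}|$ be the largest real roots of
$$t^{10}+t^9-t^7-t^6-t^5-t^4-t^3+t+1 \quad\text{and}\quad LT_{1,2}(t)=t^4-t^3-t^2-t+1$$
respectively. We call two maps \textit{equivalent} if their mapping classes are conjugate by a homeomorphism, which is allowed to reverse orientation. Our purpose is to give a simple proof of the following theorem.

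\begin{thm}[{Tsang \cite{Tsa23}}] \label{thm:main}
The set $\mathcal D$ consists of the six isolated points
$$\tfrac{3+\sqrt5}{2},\quad \tfrac{4+\sqrt{12}}{2},\quad \lambda_L^9,\quad \tfrac{5+\sqrt{21}}{2},\quad |LT_{1,2}|^3,\quad \tfrac{6+\sqrt{32}}{2}$$
together with a dense subset of $[\mu^4,\infty)$. Thus its minimum is $\mu^2$ and its least accumulation point is $\mu^4$. Up to equivalence, the fully-punctured maps with normalized dilatation at most $\mu^4$ are exactly those in Table \ref{tab:maps}.
\end{thm}

\begin{table}[ht]
\centering
\small
\caption{The fully-punctured maps with $\lambda^{|\chi|}\le\mu^4$.}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
$\lambda^{|\chi|}$ & Surface & Maps \\
\hline\hline
$\frac{3+\sqrt5}{2}\approx2.618$ & $S_{1,1}$ & $\pm RL$ \\ \hline
$\frac{4+\sqrt{12}}{2}\approx3.732$ & $S_{1,1}$ & $\pm R^2L$ \\ \hline
$\lambda_L^9\approx4.311$ & $S_{5,1}$ & $g_1$ \\ \hline
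$\frac{5+\sqrt{21}}{2}\approx4.791$ & $S_{1,1}$ & $\pm R^3L$ \\ \hline
$|LT_{1,2}|^3\approx5.107$ & $S_{2,1}$ & $g_2$, $g_3$ \\ \hline
$\frac{6+\sqrt{32}}{2}\approx5.828$ & $S_{1,1}$ & $\pm R^4L$, $\pm R^2L^2$ \\ \hline
 & $S_{1,1}$ & $\pm R^5L$, $\pm RLRL$ \\
$\mu^4\approx6.854$ & $S_{0,4}$ & $RL$ \\
 & $S_{1,2}$ & $RL$, punctured at an orbit of period two \\
 & $S_{1,2}$ & $-RL$, punctured at two fixed points \\ \hline
\end{tabular}
\label{tab:maps}
\end{table}

In the table, $S_{g,s}$ has genus $g$ and $s$ punctures. The matrices $R=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and $L=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ act on the torus $\mathbb R^2/\mathbb Z^2$, and on its quotient by $\pm1$, which is $S_{0,4}$ once the branch points are removed. The map $g_1$ is the monodromy of the $(-2,3,7)$-pretzel knot, and $g_2,g_3$ are the two lifts to genus two of the $5$-braid of minimum dilatation. See Section \ref{subsec:sporadic}.

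\subsection{Previous work}

Farb, Leininger and Margalit \cite{FLM11} proved that fully-punctured maps with bounded normalized dilatation have only finitely many mapping tori. Agol \cite{Ago11} introduced the veering triangulation of such a mapping torus. The number of its tetrahedra is bounded in terms of the normalized dilatation, see \cite{Ago11} and \cite{AT24}.

The proof of Theorem \ref{thm:main} in \cite{Tsa23} has three parts. Maps with at least two puncture orbits are covered by a theorem of Hironaka and Tsang \cite{HT25}, which rests on McMullen's work on clique polynomials \cite{McM15}. For maps with one puncture orbit, a long case analysis of Eulerian circuits in the dual graph shows that there are at most $16$ tetrahedra. Finally, a computer calculates normalized dilatations for about $30{,}000$ triangulations from the census \cite{GSS}. The theorem has since been applied in \cite{CMUY26} and \cite{ScSi26}. We know of no other proof.

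\subsection{A bound on toggle tetrahedra}

The edges of a veering triangulation are red or blue. A tetrahedron is a \textit{toggle} if its top and bottom edges have different colors, and a \textit{fan} otherwise. We count only the toggles.

\begin{thm} \label{thm:toggles}
If the veering triangulation of a fully-punctured pseudo-Anosov map $f:S\to S$ has $K$ toggles, then $K$ is even and positive, and
$$\lambda^{|\chi(S)|}\ge\mu^K.$$
\end{thm}

Equality holds for the powers of $RL$ on $S_{1,1}$. In the closing section of \cite{Tsa23}, Tsang observes that the dilatations of punctured torus bundles grow exponentially with the number of toggles, and suggests looking for bounds that treat toggles and fans separately. Theorem \ref{thm:toggles} is such a bound.

\subsection{Ideas in the proofs}

The widths of the edges of a tetrahedron determine a cross-ratio $x\in(0,1)$. Telescoping three products over one period of the layering gives
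$$\prod_{\text{toggles}}x=\lambda^{-2|\chi|},\qquad \prod_{\text{all tetrahedra}}(1-x)=\lambda^{-|\chi|}.$$
Theorem \ref{thm:toggles} then follows from the inequality of arithmetic and geometric means (AM--GM).

Apart from an equality case, this leaves triangulations with two toggles. There, elementary inequalities show that there are at most six tetrahedra, and the possible gluings are governed by two commuting permutations. All but three of the gluings force $|\chi|\le2$ or $\lambda^{|\chi|}>\mu^4$. These three must belong to $g_1,g_2,g_3$.

We work with Gu\'eritaud's flat model of the veering triangulation \cite{Gue16}. Comparing widths across a period goes back to \cite{Ago11} and is also the basis of \cite{Tsa23}. The runs of fans that we use are the ones described by Futer and Gu\'eritaud \cite{FG13}. The idea of examining one color at a time, which led us to the commuting permutations, comes from the shearing decomposition and mid-surface of Schleimer and Segerman \cite{SS23}.

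{\bf Outline of paper.} Section \ref{sec:background} recalls the triangulation and fixes notation. Section \ref{sec:toggles} proves Theorem \ref{thm:toggles}, and Section \ref{sec:two} treats two toggles. Section \ref{sec:application} deduces Theorem \ref{thm:main}, and Section \ref{sec:questions} raises a question.

{\bf Notational conventions.} Throughout, $f:S\to S$ is a fully-punctured pseudo-Anosov map with dilatation $\lambda$ and mapping torus $T_f$. We write $\chi=\chi(S)$ and $P=\lambda^{|\chi|}$. Note that $P\le\mu^4$ is the same as $P+P^{-1}\le7$.

\section{Background} \label{sec:background}

\subsection{Veering triangulations}

Give $S$ the flat structure in which the invariant foliations are horizontal and vertical, and $f$ divides horizontal lengths by $\lambda$. No saddle connection is horizontal or vertical. We color a saddle connection \textit{red} if its slope is positive and \textit{blue} otherwise. Its \textit{width} is its horizontal length.

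\begin{thm}[{Agol \cite{Ago11}, Gu\'eritaud \cite[Section 2]{Gue16}}] \label{thm:veering}
There are ideal triangulations $\mathcal T_i$ of $S$ by saddle connections, for $i\in\mathbb Z$, and an integer $N\geq 1$ with $\mathcal T_{i+N}=f(\mathcal T_i)$, such that the following hold.
\begin{enumerate}
\item $\mathcal T_{i+1}$ is obtained from $\mathcal T_i$ by a diagonal exchange. The quadrilateral of the exchange is inscribed in an immersed rectangle with horizontal and vertical sides, with one vertex in the interior of each side. The old diagonal joins the two vertical sides.
\item Attaching a tetrahedron for each exchange gives an ideal triangulation $\widehat\Delta$ of $S\times\mathbb R$, which descends to an ideal triangulation $\Delta$ of $T_f$ with $N$ tetrahedra.
\item Each edge is the top edge (new diagonal) of exactly one tetrahedron and the bottom edge (old diagonal) of exactly one tetrahedron.
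\end{enumerate}
\end{thm}

This $\Delta$ is the \textit{veering triangulation} of $f$. Widths in $\Delta$ are defined only up to powers of $\lambda$, but ratios of widths within a tetrahedron or a face are well defined.

\subsection{Patterns} \label{subsec:patterns}

A \textit{marking} of a tetrahedron is a choice of one vertical side of its rectangle as the left side. If $t$ is a marked tetrahedron, then $t^*$ is the same tetrahedron with the other marking. The four vertices of $t$ have horizontal coordinates
$$0<p<p+q<W=p+q+r.$$
The bottom edge has width $W$ and the top edge has width $q$. The side edges have widths $p+q$, $q+r$, $p$ and $r$, and we use these expressions as their names. Comparing slopes in the rectangle shows that $p+q$ and $q+r$ have the color of the top edge, while $p$ and $r$ have the other color. Passing to $t^*$ interchanges $p$ and $r$. We call $t$ \textit{symmetric} if $p=r$.

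In each face, call the widest edge \textit{long}, the other edge of the same color \textit{short}, and the third edge the \textit{pivot}. The color of the face is that of its long edge. Let $F^+(t)$ and $F^-(t)$ be the top and bottom faces of $t$ that contain the edge $p$. Their edges are as follows.
\begin{equation} \label{eq:faces}
\begin{array}{l|ccc}
 & \text{long} & \text{short} & \text{pivot}\\ \hline
F^+(t) & p+q & q & p\\
F^-(t),\ t \text{ a fan} & W & q+r & p\\
F^-(t),\ t \text{ a toggle} & W & p & q+r
\end{array}
\end{equation}
Both $F^+$ and $F^-$ are bijections from the marked tetrahedra of $\Delta$ to its faces. Hence the equation $F^-(\pi t)=F^+(t)$ defines a permutation $\pi$ of the marked tetrahedra. The bottom edge of $\pi t$ has the color of the top edge of $t$.

\begin{defn}
The \textit{pattern} of $f$ is the set of marked tetrahedra of $\Delta$, together with $*$, $\pi$, and the colors of the top edges. We regard patterns up to isomorphism and up to exchanging the two colors.
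\end{defn}

\begin{lemma} \label{lemma:pattern}
If $f$ and $g$ have the same pattern and $b_1(T_g)=1$, then $f$ and $g$ are equivalent.
\end{lemma}
\begin{proof}
Face gluings match long edges, short edges and pivots, so the pattern determines $\Delta$. This gives a homeomorphism $T_f\to T_g$ that preserves the upward direction through the faces. The class of the fibration generates $H^1\cong\mathbb Z$, and it is positive on any loop that crosses faces only upwards. So the homeomorphism matches the two classes, and hence the two monodromies up to conjugacy.
\end{proof}

\subsection{Ratios of widths}

For a marked tetrahedron, define
$$\kappa=\frac rp,\quad \rho=\frac Wq,\quad \phi=\frac{p+q}{p},\quad \theta=\frac{p}{q+r},\quad x=\frac{pr}{(p+q)(q+r)}.$$
The numbers $\rho$ and $x$ do not depend on the marking, and
\begin{equation} \label{eq:x}
\kappa(t)\kappa(t^*)=1,\qquad \phi(t)\phi(t^*)=x(t)^{-1},\qquad \theta(t)\theta(t^*)=x(t).
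\end{equation}
Computing the ratio of the long edge to the pivot from both sides of $F^+(t)$ gives
\begin{equation} \label{eq:match}
\phi(t)=\begin{cases}(W/p)(\pi t)=\phi(\pi t)+\kappa(\pi t) & \text{if $\pi t$ is a fan,}\\ 1+\theta(\pi t) & \text{if $\pi t$ is a toggle.}\end{cases}
\end{equation}
The second case can also be written $(q/p)(t)=\theta(\pi t)$.

By \eqref{eq:match}, $\phi$ drops whenever $\pi$ leads into a fan, so every cycle of $\pi$ contains a toggle. Let $t$ be a marked toggle and let $t'=\pi^nt$ be the next toggle in its cycle. The possibly empty sequence of fans $(a_1,\dots,a_{n-1})=(\pi t,\dots,\pi^{n-1}t)$ is the \textit{run} from $t$ to $t'$. We give the run, and its fans, the color of the top edge of $t$. Each marked fan lies in exactly one run. By \eqref{eq:faces} the faces $F^+(t)$ and $F^-(t')$ have the same pivot, and by \eqref{eq:match}
\begin{equation} \label{eq:run}
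\phi(t)-\theta(t')=1+\sum_{i=1}^{n-1}\kappa(a_i).
\end{equation}

\section{Counting toggles} \label{sec:toggles}

\subsection{Two product formulas}

\begin{prop} \label{prop:products}
Taking products over unmarked tetrahedra of $\Delta$, we have
$$\prod_{t\text{ toggle}}x(t)=P^{-2},\qquad \prod_{t}\,(1-x(t))=P^{-1}.$$
\end{prop}
\begin{proof}
Each $\mathcal T_i$ has $2|\chi|$ faces and $3|\chi|$ edges, and $f$ divides all widths by $\lambda$. We follow three products from $\mathcal T_0$ to $\mathcal T_N=f(\mathcal T_0)$, using \eqref{eq:faces}.

The product over all faces of the width of the pivot is unchanged by a fan, and is multiplied by $x$ at a toggle. In total it is multiplied by $P^{-2}$. This is the first formula.

The product over all faces of the width of the long edge is multiplied by $(p+q)(q+r)/W^2$ at each step, and by $P^{-2}$ in total. The product of the widths of all edges is multiplied by $q/W$ at each step, and by $P^{-3}$ in total. Dividing the latter by the former gives the second formula, because
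\[1-x=\frac{qW}{(p+q)(q+r)}. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toggles}]
We have seen that toggles exist. Counting the blue faces as top faces and as bottom faces shows that exactly half of the toggles have a blue top edge, so $K$ is even. Put $z=P^{-1/K}$. By Proposition \ref{prop:products} and AM--GM,
\begin{equation} \label{eq:amgm}
z^2+z\le\Big(\prod_{\text{toggles}}x\Big)^{1/K}+\Big(\prod_{\text{toggles}}(1-x)\Big)^{1/K}\le\frac1K\sum_{\text{toggles}}\big(x+(1-x)\big)=1.
\end{equation}
Hence $z\le\mu^{-1}$.
\end{proof}

\subsection{The borderline case}

The next lemma will dispose of several equality cases.

\begin{lemma} \label{lemma:border}
Suppose that $P=\mu^4$ and $K\le4$. Suppose also that all toggles are symmetric, that toggles with the same top color have the same $\phi$, and that every fan has $\kappa\in\mu^{2\mathbb Z}$. Then $|\chi|\le2$.
\end{lemma}
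\begin{proof}
Let $\phi_B$ and $\phi_R$ be the values of $\phi$ on toggles with blue and red top edges. By \eqref{eq:x} and Proposition \ref{prop:products}, $\phi_B\phi_R=P^{2/K}\in\mu^{2\mathbb Z}$. Define the weight of a face of $\widehat\Delta$ to be the width of its pivot, divided by $\phi_B$ if the face is red.

By \eqref{eq:faces}, the weights of the faces of a fan differ by powers of its $\kappa$. The faces of a toggle with blue top all have weight $p$. The faces of a toggle with red top have weights $p/\phi_B$ and $\phi_Rp$. Since $\widehat\Delta$ is connected, the ratio of any two weights lies in $\mu^{2\mathbb Z}$. Comparing a face with its image under $f$ gives $\lambda\in\mu^{2\mathbb Z}$. So $\lambda\ge\mu^2$ and $|\chi|\le2$.
\end{proof}

\begin{cor} \label{cor:four}
If $P\le\mu^4$ and $K>2$, then $|\chi|\le2$.
\end{cor}
\begin{proof}
Theorem \ref{thm:toggles} gives $K=4$ and $P=\mu^4$, so equality holds throughout \eqref{eq:amgm}. Thus there are no fans, and every toggle has $x=\mu^{-2}$. Multiply \eqref{eq:match} over all marked toggles and use \eqref{eq:x}:
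$$\mu^8=\prod_{\text{toggles}}(1+\theta(t))(1+\theta(t^*))\ge\prod_{\text{toggles}}\big(1+\sqrt{x(t)}\big)^2=\mu^8.$$
Hence $\theta(t)=\theta(t^*)$ for all $t$, which means $p=r$. Then $\phi=x^{-1/2}=\mu$ on every toggle, and Lemma \ref{lemma:border} applies.
\end{proof}

\section{Two toggle case} \label{sec:two}

Throughout this section $K=2$ and $P\le\mu^4$. Let $\beta$ be a marking of the toggle with blue top edge. The run from $\beta$ ends at a marking $\alpha$ of the other toggle, and so the run from $\beta^*$ ends at $\alpha^*$. These are the two blue runs. We call the pattern \textit{even} if the red run from $\alpha$ ends at $\beta$, and \textit{odd} if it ends at $\beta^*$. Thus $\pi$ has two cycles in the even case and one in the odd case. Our goal is the following.

\begin{prop} \label{prop:two}
If $|\chi|\ge3$, then the pattern is one of the three patterns given by
$$(\beta\ \alpha\ \beta^*\ a\ a^*\ \alpha^*),\qquad (\beta\ a\ a^*\ \alpha\ \beta^*\ b\ b^*\ \alpha^*),\qquad (\beta\ a\ b\ \alpha)(\beta^*\ b^*\ a^*\ \alpha^*).$$
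Here $\pi$ is written in cycle notation, and $a,b$ are blue fans.
\end{prop}

Let $m$ and $m'$ be the numbers of tetrahedra with blue and red top edges. Exchanging colors if needed, we assume $m\ge m'$. There are $m-1$ blue fans, so \eqref{eq:run} gives
\begin{equation} \label{eq:A}
A:=\phi(\beta)+\phi(\beta^*)-\theta(\alpha)-\theta(\alpha^*)=2+\sum_{\text{blue fans}}(\kappa+\kappa^{-1})\ge2m.
\end{equation}
In the same way $A':=\phi(\alpha)+\phi(\alpha^*)-\theta(\beta)-\theta(\beta^*)\ge2m'$. By \eqref{eq:x} and Proposition \ref{prop:products},
\begin{equation} \label{eq:P}
P^2=\frac{1}{x(\beta)x(\alpha)}=\frac{\phi(\beta)\phi(\beta^*)}{\theta(\alpha)\theta(\alpha^*)}.
\end{equation}

\subsection{Bounding the number of fans}

\begin{lemma} \label{lemma:few}
Either $m'=1$ or $m=m'=2$.
\end{lemma}
\begin{proof}
Let $t$ be a marked toggle. Write $\xi=x^{-1/2}$, $\phi^*=\phi(t^*)$ and $\theta^*=\theta(t^*)$. Then
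$$(\phi-1)(\phi^*-1)\cdot(1+\theta)(1+\theta^*)=\frac{q^2}{pr}\cdot\frac{W^2}{(p+q)(q+r)}=(\xi-\xi^{-1})^2.$$
By AM--GM, $(\phi-1)(\phi^*-1)+w^2(1+\theta)(1+\theta^*)\ge2w(\xi-\xi^{-1})$ for every $w>0$. Expanding with \eqref{eq:x}, this becomes
\begin{equation} \label{eq:toggleineq}
\phi+\phi^*-w^2(\theta+\theta^*)\le(\xi-w)^2+(1+w/\xi)^2.
\end{equation}
Write $P=yz$ with $y>0$ and $z=\frac65y$. Since $\mu^2\le P\le\mu^4$, we have $1<y<\frac{12}5$. Choose $w$ with $\xi(\beta)=wy$, so that $\xi(\alpha)=z/w$ by \eqref{eq:P}. Add \eqref{eq:toggleineq} for $(\beta,w)$ to $w^2$ times \eqref{eq:toggleineq} for $(\alpha,w^{-1})$:
$$A+w^2A'\le\big[(z-1)^2+(1+y^{-1})^2\big]+w^2\big[(y-1)^2+(1+z^{-1})^2\big].$$
Both brackets are convex functions of $y$. At $y=1$ they are less than $4.1$ and $3.4$, and at $y=\frac{12}5$ they are less than $5.6$ and $3.8$. So $2m+2m'w^2<6+4w^2$, which rules out having both $m\ge3$ and $m'\ge2$.
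\end{proof}

\begin{lemma} \label{lemma:one}
Suppose $m'=1$. Let $p,q,r$ be the widths of $\beta$, scaled so that $W=1$, and put $e=\sqrt{p/r}+\sqrt{r/p}\ge2$. Let $\gamma=\pi^{-1}\beta^*$, which is $\alpha$ in the odd case and $\alpha^*$ in the even case. Then
\begin{equation} \label{eq:one}
\phi(\beta)=\frac{1-r}p,\quad \phi(\beta^*)=\frac{1-p}r,\quad \theta(\gamma)=\frac{p(1-r)}r,\quad \theta(\gamma^*)=\frac{r(1-p)}p,
\end{equation}
and $P^2=1/(pr)$. Moreover
\begin{equation} \label{eq:chain}
2m\le A\le2(P+P^{-1})-4\le10,
\end{equation}
and if the middle inequality is an equality then both toggles are symmetric.
\end{lemma}
\begin{proof}
The red runs are empty. By \eqref{eq:match}, $(q/p)(\gamma)=\theta(\beta^*)=\frac r{1-r}$ and $(q/p)(\gamma^*)=\theta(\beta)=\frac p{1-p}$. So the three widths of $\gamma$ are proportional to $\big(\frac{1-r}r,1,\frac{1-p}p\big)$. This gives \eqref{eq:one}, and then \eqref{eq:P} gives $P^2=1/(pr)$. Thus $p+r=e/P$, and
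\begin{align*}
A&=(p+r)\Big(1+\frac1{pr}\Big)-2\Big(\frac pr+\frac rp\Big)=e(P+P^{-1})-2(e^2-2)\\
&=2(P+P^{-1})-4-(e-2)(2e+4-P-P^{-1}).
\end{align*}
The last factor is positive, since $P+P^{-1}\le7$. This proves \eqref{eq:chain}. Equality in the middle means $e=2$, so $p=r$, and then $\gamma$ is symmetric too.
\end{proof}

\subsection{Listing the runs}

Let $X$ be the set of the $2m$ marked tetrahedra with blue top edge. Let $U$ be the first return map of $\pi$ to $X$, and define $V$ by $Vt=(U(t^*))^*$. In the odd case $U$ has one cycle, which lists $\beta$, its run, $\beta^*$, and its run. In the even case $U$ has two cycles, one made of $\beta$ and its run, the other of $\beta^*$ and its run.

\begin{lemma} \label{lemma:commute}
$U$ and $V$ commute.
\end{lemma}
\begin{proof}
Let $t\in X$ have top edge $E$. We claim that $E$ is the edge $q+r$ of $Ut$. By \eqref{eq:faces}, $E$ is the short edge of $F^+(t)=F^-(\pi t)$. If $\pi t$ is a fan, then $Ut=\pi t$ and the claim follows. If $\pi t$ is a toggle, then $E$ is its edge $p$, which is the pivot of $F^+(\pi t)$. The red run from $\pi t$ ends at the toggle $Ut$, so $E$ is also the pivot of $F^-(Ut)$. This is again the edge $q+r$.

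It follows that $E$ is the long edge of $F^+((Ut)^*)$, and so the bottom edge of $\pi((Ut)^*)$. The same applies to $t^*$, which also has top edge $E$. Only one tetrahedron has bottom edge $E$, so $\pi((Ut)^*)$ and $\pi(Vt)$ are its two markings. If this tetrahedron is a fan, these markings are $U((Ut)^*)$ and $UVt$. If it is a toggle, then $U((Ut)^*)$ and $UVt$ are distinct elements of $\{\beta,\beta^*\}$. In both cases $UVt=(U((Ut)^*))^*=VUt$.
\end{proof}

Call a run $(a_1,\dots,a_{n-1})$ a \textit{palindrome} if $a_{n-i}=a_i^*$ for all $i$. This forces $n$ to be odd. The empty run is a palindrome.

\begin{lemma} \label{lemma:list}
If $m\le4$, then the two blue runs have one of the following types.
\begin{enumerate}[label=(\Roman*)]
\item They are $(a_1,\dots,a_{m-1})$ and $(a_1^*,\dots,a_{m-1}^*)$.
\item The pattern is odd, $m\ge2$, and both runs are palindromes.
\item The pattern is even, and they are $(a,b)$ and $(b^*,a^*)$.
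\item The pattern is even, and they are $(a,b,c)$ and $(c^*,b^*,a^*)$.
\item The pattern is even, and they are $(a,b,a^*)$ and $(c,b^*,c^*)$.
\end{enumerate}
The same holds for the red runs, with $m'$ in place of $m$.
\end{lemma}
\begin{proof}
Suppose the pattern is odd. Identify $X$ with $\mathbb Z/2m$ so that $\beta=0$ and $Uz=z+1$. By Lemma \ref{lemma:commute}, $Vz=z+k$ for some $k$. Since $(Uz)^*=V(z^*)$, we get $z^*=kz+n$, where $n=\beta^*$. This is an involution without fixed points. So $k$ is a unit and $(k+1)n=0$.

The units other than $\pm1$ are $k=3,5$, for $m=4$. If $k=3$ then $n$ is even, and if $k=5$ then $4$ divides $n$. In both cases $(k-1)z+n=0$ has a solution, which is a fixed point. So $k=\pm1$. If $k=1$ then $n=m$, which is type (I). Otherwise $z^*=n-z$, which is type (II).

Suppose the pattern is even, and let $O\ni\beta$ and $O'\ni\beta^*$ be the cycles of $U$. The cycles of $V$ are their images under $*$. By Lemma \ref{lemma:commute}, $V$ either preserves or exchanges $O$ and $O'$.

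If it preserves them, they are the cycles of $V$. So $O^*=O'$, both have $m$ elements, and $V=U^k$ on $O'$ for a unit $k$ modulo $m$. Then $k=\pm1$ and $(U^i\beta)^*=U^{ki}\beta^*$. This is type (I), (III) or (IV).

If it exchanges them, both again have $m$ elements, and $(U^i\beta)^*=V^i\beta^*$ lies in $O$ exactly when $i$ is odd. So $m$ is even, and $*$ pairs off the $m/2$ elements $U^i\beta$ with $i$ odd. Hence $m=4$ and $(U\beta)^*=U^3\beta$. The same holds with $\beta^*$ in place of $\beta$, which gives type (V).
\end{proof}

\subsection{Widths along the runs}

\begin{lemma} \label{lemma:reverse}
If $a,b$ are marked fans with $\pi a=b$ and $\pi(b^*)=a^*$, then $\rho(a)=\rho(b)=\kappa(a)/\kappa(b)$.
\end{lemma}
\begin{proof}
Scale the widths of $a$ and of $b$ so that $p_a=p_b=1$. By \eqref{eq:match}, $\pi a=b$ gives $1+q_a=W_b$, that is, $q_a=q_b+r_b$. Then $\pi(b^*)=a^*$ gives $q_a/r_b=W_a/r_a$. Subtracting $1$ from both sides gives $q_b/r_b=W_b/r_a$.
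\end{proof}

\begin{lemma} \label{lemma:palindrome}
If the run from $t$ to $t'$ is a palindrome $(a_1,\dots,a_{n-1})$, then there is $\sigma>1$ with
$$\phi(t)=\frac{\sigma^2+\sigma^n}{\sigma^2-1}=\sigma^n\,\theta(t').$$
\end{lemma}
\begin{proof}
If $n=1$, then $\phi(t)=1+\theta(t')$ and we take $\sigma=\phi(t)/\theta(t')$. Otherwise Lemma \ref{lemma:reverse} applies to each consecutive pair of the run. So all $a_i$ have the same $\rho=\sigma^2>1$, and $\kappa(a_1)/\kappa(a_1^*)=\rho^{n-2}$, that is, $\kappa(a_1)=\sigma^{n-2}$. In terms of the widths of $a_1$, \eqref{eq:match} gives $\phi(t)=W/p$ and $\theta(t')=q/r$. Finally $W/p=\rho(1+\kappa)/(\rho-1)$ and $(W/p)/(q/r)=\rho\kappa$.
\end{proof}

\begin{lemma} \label{lemma:fourfans}
Suppose the blue runs have type (IV) or (V), and put $\rho=\rho(b)$. Then $P=\rho^2$ and $A\ge4+2(\rho+\rho^{-1})$. If equality holds, every blue fan has $\kappa\in\{1,\rho,\rho^{-1}\}$.
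\end{lemma}
\begin{proof}
In type (IV), Lemma \ref{lemma:reverse} gives $\rho(a)=\rho(c)=\rho$, $\kappa(a)=\rho\kappa(b)$ and $\kappa(c)=\kappa(b)/\rho$. By \eqref{eq:match} and \eqref{eq:P},
$$P^2=\frac{W_a/p_a}{q_a/r_a}\cdot\frac{W_c/r_c}{q_c/p_c}=\rho^2\,\frac{\kappa(a)}{\kappa(c)}=\rho^4.$$
By \eqref{eq:A}, $A=2+(\rho+1+\rho^{-1})(\kappa(b)+\kappa(b)^{-1})$.

In type (V), scale so that $p_a=p_b=1$. From $\pi a=b$ we get $1+q_a=W_b$, so $q_a=q_b+r_b$. From $\pi b=a^*$ we get $1+q_b=W_a/r_a$, so $q_b=W_b/r_a$. Hence
$$\kappa(a)=\rho,\qquad \rho(a)=\rho\,\frac{p_b+q_b}{q_b+r_b}.$$
The same holds for $c$, with $p_b$ and $r_b$ interchanged. So $P^2=\rho(a)\kappa(a)\rho(c)\kappa(c)=\rho^4$, and $A=2+2(\rho+\rho^{-1})+\kappa(b)+\kappa(b)^{-1}$.

In both types the bound on $A$ follows, with equality only if $\kappa(b)=1$.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Proposition \ref{prop:two}]
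Suppose first that the runs of both colors have type (I). For given $m,m'$ there are two such patterns, one even and one odd. Consider the maps $\pm R^mL^{m'}$ on $S_{1,1}$. Their triangulations have one tetrahedron for each letter of the cyclic word, with the top color determined by the letter, and both top faces of each tetrahedron are glued to the next one (see \cite{Gue06}). So their runs have type (I). The two maps are inequivalent and their mapping tori have $b_1=1$. By Lemma \ref{lemma:pattern} they realize both patterns, and $f$ is equivalent to one of them. This contradicts $|\chi|\ge3$.

We may therefore assume that the runs of some color do not have type (I). By Lemma \ref{lemma:few} there are two cases.

\textit{Case 1: $m'=1$.} The red runs are empty, so the blue runs do not have type (I). By \eqref{eq:chain}, $m\le5$. If $m=5$, equality holds throughout \eqref{eq:chain}. Then $P=\mu^4$, both toggles are symmetric, and all fans have $\kappa=1$. This contradicts $|\chi|\ge3$ by Lemma \ref{lemma:border}. So Lemma \ref{lemma:list} applies. Type (III) is the third pattern of the proposition.

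In types (IV) and (V), put $y=\rho+\rho^{-1}$. Lemma \ref{lemma:fourfans} and \eqref{eq:chain} give
$$4+2y\le A\le2y^2-8\le10.$$
The first three terms force $y\ge3$, so all of these are equalities and $\rho=\mu^2$. Again Lemma \ref{lemma:border} gives a contradiction.

In type (II), let the runs from $\beta$ and $\beta^*$ have $n-1$ and $n'-1$ terms. We choose the marking $\beta$ so that $n\le n'$. The pairs $(n,n')=(1,3)$ and $(3,3)$ are the first two patterns of the proposition, so it remains to exclude $(1,5)$, $(3,5)$ and $(1,7)$. Let $\sigma,\tau>1$ be given by Lemma \ref{lemma:palindrome} for the two runs. Comparing with \eqref{eq:one}, where $\gamma=\alpha$, we find
$$\sigma^n=\frac r{p^2},\qquad \tau^{n'}=\frac p{r^2},\qquad \sigma^2=\frac{p+r-pr}{pq},\qquad \tau^2=\frac{p+r-pr}{rq}.$$
Hence $\sigma^n/\tau^{n'}=(r/p)^3=(\sigma/\tau)^6$. Since $pr=P^{-2}$ and $q=1-e/P>0$, we get
\begin{equation} \label{eq:typeII}
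\sigma^{6-n}=\tau^{6-n'},\qquad P^2=\sigma^n\tau^{n'},\qquad \sigma\tau=\frac{eP-1}{P-e}.
\end{equation}
As $e\ge2$ and $P\le\mu^4$, the last equation gives $\sigma\tau\ge\frac{2\mu^4-1}{\mu^4-2}=\mu^2$. For $(1,7)$, the first equation is impossible. For $(1,5)$, it gives $\tau=\sigma^5$, so $P=(\sigma\tau)^{13/6}>\mu^4$. For $(3,5)$, it gives $\tau=\sigma^3$, so $P=(\sigma\tau)^{9/4}>\mu^4$.

\textit{Case 2: $m=m'=2$.} By Lemma \ref{lemma:list}, each color has type (I) or (II). We may assume that blue has type (II), so the pattern is odd, and that the run from $\beta$ is empty. Lemma \ref{lemma:palindrome}, with $n=1$ and $n=3$, gives $\sigma,\tau>1$ with $P^2=\sigma\tau^3$ and
$$\phi(\beta)=\frac{\sigma}{\sigma-1},\quad \theta(\alpha)=\frac1{\sigma-1},\quad \phi(\beta^*)=\frac{\tau^2}{\tau-1},\quad \theta(\alpha^*)=\frac1{\tau(\tau-1)}.$$
Put $d=\tau^2-\tau+1$. Up to scale, $\beta$ has $(p,q,r)=(\sigma-1,1,\frac{\tau-1}d)$, and $\alpha$ has $(p,r,W)=(\frac1\sigma,\frac1d,1)$. Therefore
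$$\phi(\alpha)=\frac{\sigma\tau(\tau-1)}d,\quad \theta(\beta^*)=\frac{\tau-1}{d\sigma},\quad \phi(\alpha^*)=\frac{d(\sigma-1)}\sigma,\quad \theta(\beta)=\frac{d(\sigma-1)}{\tau^2}.$$

Suppose red has type (I), with fan $a=\pi\alpha$. By \eqref{eq:match}, the four numbers just displayed are the ratios $W/p$, $q/p$, $W/r$ and $q/r$ of $a$. So $\rho(a)=\sigma^2\tau=\tau^2/\sigma$, which gives $\tau=\sigma^3$ and $P=\rho(a)=\sigma^5$. Since $\tau(\tau-1)<d<\tau^2$,
$$\sigma^5=\rho(a)=1+\frac{d\sigma}{\tau-1}+\frac{\tau^2}{d(\sigma-1)}>1+\sigma^4+\frac1{\sigma-1}.$$
That is, $\sigma^3(\sigma-1)^2>1$. Hence $\sigma>\frac32$ and $P>7$, a contradiction.

Suppose red has type (II). The four runs alternate in color around the single cycle of $\pi$, and one of each color is empty. So the two empty runs are consecutive, and we can choose the colors and the marking so that $\pi\beta=\alpha$ and $\pi\alpha=\beta^*$. Then
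$$\frac{\sigma\tau(\tau-1)}d=\phi(\alpha)=1+\theta(\beta^*)<1+\frac{\tau-1}d=\frac{\tau^2}d,$$
which says $1-\sigma^{-1}<\tau^{-1}$. The run from $\alpha^*$ consists of both markings of the red fan, so \eqref{eq:run} gives
$$3<\phi(\alpha^*)=d(1-\sigma^{-1})<\tau-1+\tau^{-1}.$$
Hence $\tau>2+\sqrt3$ and $P^2>\tau^3>49$, a contradiction.
\end{proof}

\begin{rmk}
Although we will not need it, the sporadic values can be read off from \eqref{eq:typeII}, since $e=\sigma/\tau+\tau/\sigma$. For $(n,n')=(3,3)$ we get $P=\sigma^3$ and $(\sigma+1)LT_{1,2}(\sigma)=0$. For $(1,3)$ we get $\sigma=s^3$, $\tau=s^5$ and $P=s^9$, where
$$s^{17}-s^{11}-s^{10}-s^7-s^6+1=0.$$
The left side is Lehmer's polynomial times $(s^5+1)(s^2-s+1)$.
\end{rmk}

\section{Application to the set of normalized dilatations} \label{sec:application}

\subsection{Small surfaces}

The next lemma is classical, and we include the argument for completeness.

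\begin{lemma} \label{lemma:small}
Up to equivalence, the fully-punctured maps with $|\chi|\le2$ and $P\le\mu^4$ are the maps on $S_{1,1}$, $S_{0,4}$ and $S_{1,2}$ in Table \ref{tab:maps}.
\end{lemma}
\begin{proof}
The surface $S_{0,3}$ has no pseudo-Anosov maps. On $S_{1,1}$ they are the hyperbolic elements of $\mathrm{SL}_2\mathbb Z$. Each is conjugate to plus or minus a positive word containing both $R$ and $L$, whose trace is $P+P^{-1}$. Reversing orientation exchanges $R$ and $L$. The word $R^iL^j$ has trace $ij+2$, the word $RLRL$ has trace $7$, and inserting a letter increases the trace. So the words of trace at most $7$ are those listed.

Now let $\chi=-2$, so that $\lambda\le\mu^2$. Any Anosov map of the torus with $\lambda\le\mu^2$ has linear part conjugate to $\pm RL$, by the previous paragraph. Put $G=RL-I$. This matrix has determinant $-1$ and satisfies $G^2=RL$.

On $S_{0,4}$ every puncture has one prong, so the flat structure is the quotient of a flat torus by $\pm1$. Thus $f$ is induced by $v\mapsto RLv+v_0$ with $2v_0=0$. Since $G$ is invertible, conjugating by a $2$-torsion translation removes $v_0$.

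On $S_{1,2}$ the numbers of prongs are $(2,2)$ or $(1,3)$. The second is impossible, because no elliptic function has just one simple pole. So $f$ extends to an Anosov map of the torus, which we may take to be $\pm RL$. The punctures are fixed by $(RL)^2$. Since $(RL)^2-I=G(RL+I)$, they lie in $Z=\ker(RL+I)\cong\mathbb Z/5$. For $RL$ they are $\{v,-v\}$ with $v\ne0$. For $-RL$, which commutes with translation by $Z$, we may take them to be $\{0,v\}$. Finally, $G$ commutes with $\pm RL$ and its square acts on $Z$ as $-1$, so it permutes the four choices of $v$ transitively.
\end{proof}

\subsection{The sporadic maps} \label{subsec:sporadic}

We recall three known examples.

The monodromy $g_1$ of the $(-2,3,7)$-pretzel knot is a product of two multitwists on $S_{5,1}$, along ten curves whose intersection graph is the tree $E_{10}$. It is pseudo-Anosov with dilatation $\lambda_L$, see \cite{Lei04}. The singularities of such a product lie in the complementary regions of the curves. Here there is only one region, so $g_1$ is fully-punctured. Its mapping torus is a knot complement and has $b_1=1$.

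The $5$-braid $\sigma_1\sigma_2\sigma_3\sigma_4\sigma_1\sigma_2$ is pseudo-Anosov with dilatation $|LT_{1,2}|$. It has one prong at each strand, three prongs at infinity, and no other singularities, see \cite{HS07}. Lift it to the double cover branched over these six points, and keep only the puncture over infinity. The two lifts $g_2,g_3$ are fully-punctured maps of $S_{2,1}$. Their foliations are orientable, and they differ by the hyperelliptic involution. So their characteristic polynomials on homology are $LT_{1,2}(t)$ and $LT_{1,2}(-t)$. These are distinct and do not vanish at $1$. Hence $g_2$ and $g_3$ are inequivalent, and their mapping tori have $b_1=1$.

\begin{prop} \label{prop:sporadic}
If $|\chi|\ge3$ and $P\le\mu^4$, then $f$ is equivalent to $g_1$, $g_2$ or $g_3$.
\end{prop}
\begin{proof}
By Corollary \ref{cor:four} and Proposition \ref{prop:two}, every such map has one of three patterns. This applies in particular to $g_1,g_2,g_3$. They are pairwise inequivalent, so by Lemma \ref{lemma:pattern} their patterns are distinct, and all three occur. Thus $f$ has the same pattern as some $g_i$, and Lemma \ref{lemma:pattern} finishes the proof.
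\end{proof}

\subsection{Density}

We use the following standard facts from fibered face theory, see \cite{Thu86}, \cite{Fri82} and \cite{McM00}. The class of the fibration of $T_f$ lies in the open cone over a face $F$ of the Thurston norm ball, where $\dim F=b_1(T_f)-1$. The rational points in the interior of $F$ correspond to cross sections of the suspension flow of $f$. Their first return maps are pseudo-Anosov, and they are fully-punctured when $f$ is. Their normalized dilatations extend to a continuous function on the interior of $F$ that tends to infinity at $\partial F$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lemma:small} and Proposition \ref{prop:sporadic} show that Table \ref{tab:maps} is the full list of maps with $P\le\mu^4$. So $\mathcal D\cap(1,\mu^4)$ consists of the six stated values.

The map $RL$ on $S_{0,4}$ has $P=\mu^4$. It has two puncture orbits, so its mapping torus has $b_1\ge2$, and its face $F$ has positive dimension. The continuous function on the interior of $F$ takes the value $\mu^4$ and is unbounded, so it takes every value in $[\mu^4,\infty)$. Its values at rational points lie in $\mathcal D$, and the rational points are dense. Hence $\mathcal D\cap[\mu^4,\infty)$ is dense in $[\mu^4,\infty)$.
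\end{proof}

\section{Discussion and further questions} \label{sec:questions}

The proof never distinguishes maps by their number of puncture orbits. Since every map in Table \ref{tab:maps} with $P<\mu^4$ has a single puncture, it also recovers the inequality $P\ge\mu^4$ of \cite{HT25} for maps with at least two puncture orbits. It does not give their finer bounds in terms of $\chi$, nor the general bound $N\le P^2/2$ of \cite{Tsa23}.

By Theorem \ref{thm:toggles}, every map with $P<\mu^6\approx17.944$ has two or four toggles. This range contains mapping tori with Betti number three, such as the magic manifold, and Tsang \cite{Tsa23} asks for the least normalized dilatation when $b_1\ge3$. Lemma \ref{lemma:commute} holds for all triangulations with two toggles, which suggests the following.

\begin{quest}
Is there a similarly explicit description of the veering triangulations with four toggles? Can it be used to list the fibered faces that contain a fully-punctured map with $P<\mu^6$?
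\end{quest}

\end{document}
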